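# A one-step disproof of the Muckenhoupt–Wheeden conjecture for homogeneous singular integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Criado and Soria proved that no nonzero classical Calderón–Zygmund operator on $\mathbb R^d$ maps $L^1(Mw)$ to $L^{1,\infty}(w)$ uniformly in the weight $w$. We give a one-page proof that uses only scaling and the divergence of the harmonic series. It needs no smoothness of the kernel. A variant gives short proofs of their other two theorems.

## 1. Introduction

Let $d\ge1$, and let $\Omega$ be continuous on $\mathbb S^{d-1}$, of mean zero, and not identically zero. Put
$$
K(x)=\frac{\Omega(x/|x|)}{|x|^d},\qquad Tf(x)=\mathrm{p.v.}\!\int K(x-y)f(y)\,dy,\qquad Mf(x)=\sup_{Q\ni x}\frac1{|Q|}\int_Q|f|.
$$
Cubes are closed and have sides parallel to the axes. A weight is a nonnegative locally integrable function.

Fefferman and Stein [FS] proved that $\lambda\,w(\{Mf>\lambda\})\le C\int|f|\,Mw$ for every weight $w$. The Muckenhoupt–Wheeden conjecture asserted the same inequality with $|Tf|$ in place of $Mf$. The main theorem of Criado and Soria [CS, Theorem 1] says that it fails for every $T$ as above with $\Omega\in C^1$. We prove that theorem in the following form.

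**Theorem 1.** *For every $N>0$ there are bounded, compactly supported functions $f,w\ge0$ such that*
$$
w(\{|Tf|>1\})=\int w=1\qquad\text{and}\qquad\int f\,Mw\le\frac1N .
$$

We also recover their two $L^p$ theorems. As in [CS], functions in the domain $L^p(u)$ are required to vanish off the support of $u$, and negative powers of $u$ are set to zero where $u=0$.

**Theorem 2.** *For $1<p<\infty$ there is a weight $u$ such that $M$ is bounded on $L^p(u)$ and on $L^{p'}(u^{1-p'})$, but $\|Tf\|_{L^p(u)}=\infty$ for some $f\in L^p(u)$.*

This contains [CS, Theorem 3]. Taking $v=u$ gives the two-weight statement [CS, Theorem 2].

### Previous proofs

Reguera [R] disproved the dyadic form of the conjecture. Reguera and Thiele [RT] simplified her construction and treated the Hilbert transform. Reguera and Scurry [RS] obtained the $L^p$ counterexamples for that operator, and Criado and Soria extended these results to all dimensions.

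The proofs of Theorem 1 in [RT] and [CS] have two stages.

1. An infinite triadic construction produces a weight with $|T^*w|\gg Mw$ on a fixed share of its mass. A sign is chosen at every cube to prevent cancellation between generations. The singular integral is split into five or six terms, and the errors are estimated using the smoothness of the kernel.
2. A weak-type counterexample is extracted by duality, rearrangement and a weighted maximal theorem, following the extrapolation argument of Cruz-Uribe and Pérez [CP].

Later work gave quantitative results for the Hilbert transform, again through a multiscale weight and extrapolation. Caldarelli, Lerner and Ombrosi [CLO] showed that the inequality still fails for Orlicz maximal functions with Young function $o(t\log\log t)$. Lerner, Nazarov and Ombrosi [LNO] showed that the weak-type bound $[w]_{A_1}\log(e+[w]_{A_1})$ is sharp, improving the Bellman function lower bound of [NRVV]. Hoang and Moen [HM] adapted the Reguera–Thiele construction to sparse operators.

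A recent preprint on the spherical Szegő projection and related operators [Sz] bounds a level set from below using a tree with independent branch indices and Chebyshev's inequality. I have seen only excerpts of that work.

### What is new

The contribution is the proof of Theorem 1. We consider the infimum $\gamma$ of $\int f\,Mw$ over pairs with $\int w=1$ and $Tf>1$ on the *whole* support of $w$. A single rescaling step shows that $\gamma\lesssim1/\log m$ for all large $m$, so $\gamma=0$.

There is no multiscale object to analyse, and no choice of signs, kernel regularity estimate, duality, extrapolation, covering lemma or probability. Section 2 is the entire proof, and it quotes no result. It also extends to every nonzero $\Omega\in L^1$ (Remark 2). The argument is qualitative and does not give the quantitative bounds of [CLO] or [LNO].

One geometric idea comes from [R, RT]: many equal masses, seen from a small cube, can have bounded averages while the kernel sums over them like a harmonic series.

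Section 3 proves Theorem 2 and is not needed for Theorem 1.

## 2. Proof of Theorem 1

We apply $T$ only to real functions. Passing to the real or imaginary part of $\Omega$, we may therefore assume throughout the paper that $\Omega$ is real.

### A sequence of points

Fix $z$ with $K(z)>0$ and $|z|_\infty=2$, and set
$$
B=[-\tfrac12,\tfrac12]^d,\qquad a_j=j^{1/d}z,\qquad t_j=T\chi_B(a_j)=\int_BK(a_j+y)\,dy\qquad(j\ge1).
$$
The points $a_j$ are distinct and lie outside $B$. By homogeneity and continuity,
$$
jK(a_j+y)=K(z+j^{-1/d}y)\longrightarrow K(z)>0\quad\text{uniformly for }y\in B. \tag{1}
$$
Hence $t_j\to0$ and $s_m:=t_1+\dots+t_m\to+\infty$. Multiplying $T$ by a small positive constant does not affect the theorem, so we may assume that $t_j<1$ for all $j$.

If a cube $Q$ meets both $B$ and $a_j+B$, then its side is at least $2j^{1/d}-1\ge j^{1/d}$, so $j\le|Q|$. Therefore
$$
\text{a cube }Q\text{ that meets }B\text{ meets at most }|Q|\text{ of the cubes }a_j+B. \tag{2}
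$$

### An extremal problem

Call a pair $(f,w)$ *admissible* if $f,w\ge0$ are bounded functions with disjoint compact supports, $\int w=1$, and $Tf>1$ on $\operatorname{supp}w$. Off $\operatorname{supp}f$, the function $Tf$ is an ordinary integral and is continuous.

Admissible pairs exist. Choose $j$ with $t_j>0$, let $f=2\chi_B/t_j$, and let $w$ be the normalized indicator of a small cube around $a_j$. Thus
$$
\gamma=\inf\Big\{\int f\,Mw:\ (f,w)\text{ admissible}\Big\}
$$
is finite. Theorem 1 follows once we show that $\gamma=0$.

### The rescaling step

Fix $m\ge1$ and an admissible pair $(f,w)$. Place a small copy of the pair at each of $a_1,\dots,a_m$:
$$
f_j(x)=f\Big(\frac{x-a_j}{\varepsilon}\Big),\qquad w_j(x)=\varepsilon^{-d}\,w\Big(\frac{x-a_j}{\varepsilon}\Big).
$$
A change of variables gives
$$
Tf_j(a_j+\varepsilon x)=Tf(x),\qquad\int f_j\,Mw_j=\int f\,Mw,\qquad\int w_j=1,\qquad\int f_j=\varepsilon^d\!\int f. \tag{3}
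$$
Define
$$
F=\chi_B+\sum_{j=1}^m(1-t_j)f_j,\qquad W=\frac1m\sum_{j=1}^mw_j .
$$
The idea is that $\chi_B$ contributes $t_j$ to $TF$ near $a_j$, so the $j$-th copy only has to supply $1-t_j$.

We let $\varepsilon\to0$. Implied constants may depend on $K,m,f,w$, but not on $\varepsilon$. The supports of $f_j$ and $w_j$ shrink to the point $a_j$. So for small $\varepsilon$ they lie in $a_j+B$, and they stay a fixed positive distance from $B$ and from the other copies.

**The pair $(F,W)$ is admissible for small $\varepsilon$.** Both functions are nonnegative and bounded, their supports are compact and disjoint, and $\int W=1$. For $i\ne j$, the separation of the copies gives $|Tf_i|=O(\int f_i)=O(\varepsilon^d)$ on $\operatorname{supp}w_j$. Hence, uniformly for $x\in\operatorname{supp}w$,
$$
TF(a_j+\varepsilon x)=T\chi_B(a_j+\varepsilon x)+(1-t_j)Tf(x)+O(\varepsilon^d)\longrightarrow t_j+(1-t_j)Tf(x).
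$$
Since $t_j<1$ and $\min_{\operatorname{supp}w}Tf>1$, the limit is bounded below by a constant greater than $1$. So $TF>1$ on $\operatorname{supp}W$ for small $\varepsilon$.

**The size of $\int F\,MW$.** On $B$ we have $MW\le1/m$, by (2). On $\operatorname{supp}f_j$ we have $MW\le\frac1mMw_j+O(1)$, because each of the other $w_i$ has mass $1$ and is supported a fixed distance away. By (3),
$$
\gamma\le\int F\,MW\le\frac1m+\frac1m\sum_{j=1}^m(1-t_j)\int f\,Mw+O(\varepsilon^d).
$$
Let $\varepsilon\to0$, and then take the infimum over admissible pairs $(f,w)$. This gives
$$
\gamma\le\frac1m+\Big(1-\frac{s_m}m\Big)\gamma,\qquad\text{that is,}\qquad\gamma\,s_m\le1 .
$$
Since $s_m\to+\infty$, we conclude that $\gamma=0$. $\qquad\blacksquare$

**Remark 1.** The conjecture also fails for everywhere positive weights. Replacing $w$ by $w+\delta$ increases $\int f\,Mw$ by at most $\delta\int f$, and it does not decrease $w(\{|Tf|>1\})$.

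**Remark 2 (rough kernels).** Theorem 1 holds for every nonzero $\Omega\in L^1(\mathbb S^{d-1})$ of mean zero. Continuity of $\Omega$ was used in three places, and in each of them local integrability of $K$ away from the origin suffices.

* Choose $z$ to be a Lebesgue point of $K$ with $K(z)>0$; by homogeneity we can still take $|z|_\infty=2$. Then $jt_j$ is the mean of $K$ over $z+j^{-1/d}B$, so $jt_j\to K(z)$.
* For bounded, compactly supported $f$, the function $Tf$ is continuous off $\operatorname{supp}f$, by continuity of translation in $L^1$.
* For $i\ne j$, on $\operatorname{supp}w_j$ we have $|Tf_i|\le\|f\|_\infty\int_{|y-(a_j-a_i)|\le C\varepsilon}|K(y)|\,dy$. This tends to $0$, which is all that admissibility of $(F,W)$ requires.

## 3. The $L^p$ counterexamples

Here $\Omega$ is again continuous. Shrinking copies to points also gives a short construction of weights with the properties in [CS, Proposition 4].

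A *step weight* is a function that equals a positive constant on each of finitely many disjoint closed cubes and vanishes elsewhere. Since $\Omega$ has mean zero, the principal value $Tw$ exists in the interiors of these cubes.

**Proposition 3.** *For every $N>0$ there are a step weight $w$, with $\int w=1$ and support $D\subset B$, and a compact set $G\subset D$ such that*
$$
w\ge1\ \text{ and }\ Mw\le3w\ \text{ on }D,\qquad Tw\ge Nw\ \text{ on }G,
$$
$$
w(G)\ge2^{-d-1},\qquad|G|\ge2^{-d-1}|D|.
$$

*Proof.* Let $B'=[-\frac14,\frac14]^d$. For $x\in B'$, the ball $|y-x|<\frac14$ contributes nothing to $T\chi_B(x)$, so $|T\chi_B(x)|\le4^d\|\Omega\|_\infty$. By (1) we can fix $m$ such that
$$
T\chi_B(x)+\sum_{j=1}^mK(x+a_j)>N+1\qquad(x\in B'). \tag{4}
$$

Let $w$ be a step weight of mass $1$ with support $D$, and let $G$ be a compact subset of the interior of $D$. Call $(w,G)$ *good* if
$$
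\sup_D\frac{Mw}{w}<3\qquad\text{and}\qquad\inf_G\frac{Tw}{w}>N .
$$
The pair $(\chi_B,\emptyset)$ is good. Given a good pair $(w,G)$, put
$$
w_j(x)=\varepsilon^{-d}w\Big(\frac{x+a_j}\varepsilon\Big),\qquad V=\chi_B+\sum_{j=1}^mw_j,\qquad H=B'\cup\bigcup_{j=1}^m(\varepsilon G-a_j),
$$
and let $W=V/(m+1)$. We claim that $(W,H)$ is good for small $\varepsilon$. It suffices to check the two ratios for $V$.

* On $\varepsilon D-a_j$ we have $V=w_j\ge\varepsilon^{-d}\min_Dw$, while $M(V-w_j)$ and $T(V-w_j)$ are $O(1)$. So the ratios $MV/V$ and $TV/V$ at $\varepsilon x-a_j$ differ from $Mw/w$ and $Tw/w$ at $x$ by $O(\varepsilon^d)$, uniformly for $x\in D$ and $x\in G$ respectively. The strict inequalities persist.
* On $B$ we have $V=1$, and $MV\le2$ by (2) reflected in the origin. On $B'$, the function $TV$ converges uniformly to the left side of (4).

This proves the claim. Moreover,
$$
W(H)=\frac{2^{-d}+m\,w(G)}{m+1}.
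$$
After $m$ such steps starting from $(\chi_B,\emptyset)$, we reach a good pair with
$$
w(G)=2^{-d}\Big(1-\Big(\frac m{m+1}\Big)^m\Big)\ge2^{-d-1}.
$$
Also $|G|\ge|B'|=2^{-d}$, and $|D|\le2$ if the last $\varepsilon$ is small.

Finally, replace $w$ by $\delta^{-d}w(\cdot/\delta)$ and $G$ by $\delta G$. For small $\delta$ this gives $D\subset B$ and $w\ge1$ on $D$, and it preserves the other assertions. $\qquad\blacksquare$

The passage to Theorem 2 is the gliding hump argument of [RS] and [CS]. It uses one standard consequence of the Besicovitch covering theorem [G, §7.1]. For every weight $\sigma$ and every $1<q<\infty$, the centred maximal operator
$$
M_\sigma g(x)=\sup\Big\{\frac1{\sigma(Q)}\int_Q|g|\,\sigma:\ Q\text{ centred at }x,\ \sigma(Q)>0\Big\}
$$
is bounded on $L^q(\sigma)$.

*Proof of Theorem 2.* For $n\ge1$, take the weight and the set given by Proposition 3 with $N=4^n$. Translate them into $B_n=2ne_1+B$, and call the results $\sigma_n$ and $G_n$. Put
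$$
\sigma=\sum_n\sigma_n,\qquad S=\{\sigma>0\},\qquad u=\sigma^{1-p}\chi_S,\qquad f=\sum_n2^{-n}\sigma_n .
$$
Then $u^{1-p'}=\sigma$ and $\int f^pu=\sum_n2^{-np}<\infty$.

Distinct cubes $B_n$ are at distance at least $1$, and $\sigma\ge1$ on $S$. So for all large $n$,
$$
Tf\ge2^n\sigma-\|\Omega\|_\infty\ge\sigma\quad\text{on }G_n.
$$
Each such $G_n$ contributes at least $\sigma(G_n)\ge2^{-d-1}$ to $\int|Tf|^pu$. This integral is therefore infinite.

It remains to bound $M$. A cube that meets $B_n$ and $r\ge1$ of the other cubes $B_i$ has side at least $2r-1$, and hence volume at least $r$. Thus $M(\sigma-\sigma_n)\le1$ on $B_n$, and so $M\sigma\le4\sigma$ on $S$. For a cube $Q$ centred at $x\in S$, this gives
$$
\frac1{|Q|}\le\frac{4\sigma(y)}{\sigma(Q)}\qquad\text{for all }y\in Q\cap S .
$$
Let $g$ vanish off $S$. Apply this inequality to $\frac1{|Q|}\int_Q|g|$, first with $y$ the variable of integration and then with $y=x$. Since $M$ is at most $2^d$ times its centred version, we obtain
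$$
Mg\le2^{d+2}M_\sigma g\qquad\text{and}\qquad Mg\le2^{d+2}\,\sigma\,M_\sigma(g/\sigma)\qquad\text{on }S.
$$
The first bound shows that $M$ is bounded on $L^{p'}(\sigma)=L^{p'}(u^{1-p'})$. The second gives
$$
\int(Mg)^pu\le C\int\big(M_\sigma(g/\sigma)\big)^p\sigma\le C'\int_S|g/\sigma|^p\sigma=C'\int|g|^pu .\qquad\blacksquare
$$
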